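\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Real}{\mathbb{R}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\s}{\sigma}
\renewcommand{\t}{\theta}
\renewcommand{\v}{\varphi}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{P_l(\mathbb{C})}
\newcommand{\HP}{P_l(\mathbb{H})}
\newcommand{\Ca}{P_2(\mathrm{Cay})}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional integrals and positivity]{Fractional integrals on compact symmetric
spaces of rank one: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

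\begin{abstract}
We give a short proof of the mixed norm inequalities of Ciaurri, Roncal and Stinga for
fractional integrals on compact Riemannian symmetric spaces of rank one, in a larger
range of exponents. The operators preserve positivity, so the Cauchy--Schwarz inequality
reduces the problem to radial functions, and no estimate uniform in the Jacobi parameters
is needed. We also recover the uniform kernel estimate and the vector-valued inequality
of these authors, both from one comparison between Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

The compact Riemannian symmetric spaces of rank one are the compact two-point homogeneous
spaces classified by H.-C. Wang \cite{Wang}. Leaving the circle aside, such a space $M$
is one of the following:
\begin{enumerate}
\item a sphere $\S^d$ or a real projective space $P_d(\Real)$, with $d\ge2$;
\item a complex or quaternionic projective space $\CP$ or $\HP$, with $l\ge2$, or the
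Cayley plane $\Ca$.
\end{enumerate}
In the second group we set $(d,m)=(2,l-2)$, $(4,2l-3)$ and $(8,3)$, respectively.
Fourier analysis on these manifolds was developed by T. O. Sherman \cite{Sherman}, whose
polar coordinates we shall use.

The systematic study of mixed norms goes back to A. Benedek and R. Panzone \cite{BP}.
Norms that are $L^p$ in the radius and $L^2$ in the angle appear, for instance, in the
work of J. L. Rubio de Francia on radial multipliers \cite{Rubio}. \'O. Ciaurri,
L. Roncal and P. R. Stinga \cite{CRS} introduced the corresponding spaces $L^p(L^2(M))$
and estimated in them the fractional integral $(-\Delta_M)^{-\s/2}$, where $\Delta_M$ is
a shift of the Laplace--Beltrami operator. The definitions are recalled in
Section~\ref{Sec:M}. Our purpose is to give simpler proofs of their four theorems. The
two geometric ones come first.

\begin{thm}[Spheres and real projective spaces]\label{Thm:sphere}
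Suppose that $M$ is $\S^d$ or $P_d(\Real)$, $d\ge2$. If $0<\s<1$, $1<p\le q<\infty$ and
$\frac1q\ge\frac1p-\frac\s d$, then
\begin{equation}\label{main}
\|(-\Delta_M)^{-\s/2}f\|_{L^q(L^2(M))}\le C\|f\|_{L^p(L^2(M))},\qquad f\in L^p(L^2(M)),
\end{equation}
with $C$ independent of $f$.
\end{thm}

\begin{thm}[The remaining projective spaces]\label{Thm:proj}
Suppose that $M$ is $\CP$, $\HP$ or $\Ca$. Then \eqref{main} holds whenever $0<\s<1$,
$1<p\le q<\infty$ and
$$\frac1q\ge\frac1p-\min\Big\{\frac{\s}{2m+2},\frac{\s}{2d}\Big\}.$$
\end{thm}

The other two theorems concern Jacobi expansions. Throughout the paper,
\begin{equation}\label{standing}
0<\s<1,\qquad \a,\b\ge-\tfrac12,\qquad \rho:=\tfrac{\a+\b+1}{2}>0,\qquad
N:=2\max\{\a,\b\}+2.
\end{equation}
In particular $N>1$. On $(0,\pi)$ we consider the operator and the measure
$$\J^{\a,\b}=-\frac{d^2}{d\t^2}-\frac{\a-\b+(\a+\b+1)\cos\t}{\sin\t}\frac{d}{d\t}+\rho^2,
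\qquad d\mu_{\a,\b}=(\sin\tfrac\t2)^{2\a+1}(\cos\tfrac\t2)^{2\b+1}\,d\t.$$
We write $\K_\s^{\a,\b}$ for the kernel of $(\J^{\a,\b})^{-\s/2}$ with respect to
$d\mu_{\a,\b}$, and $\|\cdot\|_p$ for the norm of $L^p(d\mu_{\a,\b})$.

\begin{thm}[Uniform kernel estimate]\label{Thm:kernel}
For $\t,\v\in(0,\pi)$, and with $C_\s$ depending on $\s$ alone,
$$0\le\K_\s^{\a,\b}(\t,\v)\le
\frac{C_\s}{(\sin\frac\t2\sin\frac\v2)^{\a+1/2}(\cos\frac\t2\cos\frac\v2)^{\b+1/2}}
\bigg(\frac1{\a+\b+1}+\frac1{|\sin\frac{\t-\v}4|^{1-\s}}\bigg).$$
\end{thm}

\begin{thm}\label{Thm:vector}
Take any sequences $\a_j\ge\a$ and $\b_j\ge\b$, and put
$u_j(\t)=(\sin\frac\t2)^{\a_j-\a}(\cos\frac\t2)^{\b_j-\b}$. If
\begin{equation}\label{range}
1<p\le q<\infty\qquad\text{and}\qquad\frac1q\ge\frac1p-\frac\s N,
\end{equation}
then, for all $f_j\in L^p(d\mu_{\a,\b})$,
$$\Big\|\Big(\sum_j|u_j(\J^{\a_j,\b_j})^{-\s/2}(u_j^{-1}f_j)|^2\Big)^{1/2}\Big\|_q
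\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.$$
The constant depends only on $\s,\a,\b,p,q$. It can be taken independent of $p$ and $q$
as long as $\frac{2N}{N+1}\le p\le q\le\frac{2N}{N-1}$.
\end{thm}

These statements contain Theorems 1.1--1.4 of \cite{CRS}. There $p$ and $q$ are confined
to proper subintervals of $(1,\infty)$, the sequences are $\a_j=\a+aj$ and $\b_j=\b+bj$,
and the kernel bound has $1/(\b+1/2)$, which is at least $1/(\a+\b+1)$.

The proof in \cite{CRS} expands $f$ in spherical harmonics, which produces infinitely many
Jacobi operators. Their kernels are bounded uniformly by estimating a triple integral.
The bound is then combined with a two-weight theorem of A. Bernardis and O. Salinas
\cite{BS}, a verification of its hypotheses, and the Marcinkiewicz--Zygmund theorem. We
need none of these steps, because of two independent observations.

The first is that a self-adjoint operator which preserves both nonnegative functions and
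radial functions is controlled, in mixed norm, by its action on radial functions
(Lemma~\ref{Lem:radial}). Theorems \ref{Thm:sphere} and \ref{Thm:proj} therefore follow
from a scalar inequality for a \emph{single} Jacobi operator (Lemma~\ref{Lem:scalar}),
for which a crude termwise bound on the Poisson kernel is enough. The second is that the
Jacobi--Poisson kernel is a Laplace transform in which $\a$ and $\b$ are separated, as the
orders of two Bessel functions. Lowering the orders to $-1/2$ gives
Theorem~\ref{Thm:kernel}. Lowering them from $(\a_j,\b_j)$ to $(\a,\b)$ reduces
Theorem~\ref{Thm:vector} to the same scalar inequality.

Let us say what is borrowed. Fractional integration for ultraspherical series originates
with B. Muckenhoupt and E. M. Stein \cite{MS}. Lemma~\ref{Lem:scalar} is known: it is part
of \cite[Theorem~2.3]{NR}, which A. Nowak and L. Roncal derive from sharp two-sided kernel
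bounds. We prove it by the classical argument of \cite[Chapter~V]{Stein}, in the semigroup
form due to N. Th. Varopoulos \cite{Var}. In $\Real^n$, positivity and rotation invariance
were used for radial--angular estimates of Riesz potentials by P. D'Ancona and R. Luc\`a
\cite{DL}. The closest predecessor of our second observation is the comparison principle
of A. Nowak and P. Sj\"ogren \cite[Theorem~3.5]{NS}, proved by a parabolic minimum
principle. It gives \eqref{comparison} below with constant $1$, provided that
$\a+\a_j\ge0$ and $\b+\b_j\ge0$. Together with \cite{NR} it would yield
Theorem~\ref{Thm:vector} for $\a,\b\ge0$, and then Theorems \ref{Thm:sphere} and
\ref{Thm:proj} through the expansions of \cite{CRS}. Our proof of the geometric theorems
uses no comparison between parameters, and our comparison holds down to $-1/2$, as
Theorems \ref{Thm:kernel} and \ref{Thm:vector} require.

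Section~\ref{Sec:Jacobi} contains the proofs of Theorems \ref{Thm:kernel} and
\ref{Thm:vector}, and Section~\ref{Sec:M} those of Theorems \ref{Thm:sphere} and
\ref{Thm:proj}. A reader interested only in the latter may go directly to
Lemma~\ref{Lem:scalar} and then to Section~\ref{Sec:M}.

\section{Fractional integrals in the Jacobi setting}\label{Sec:Jacobi}

Let $\P_n(\t)$ be the Jacobi polynomial $P_n^{(\a,\b)}(\cos\t)$, normalized in
$L^2(d\mu_{\a,\b})$. These functions form an orthonormal basis, and
$\J^{\a,\b}\P_n=(n+\rho)^2\P_n$. The Poisson kernel and the fractional integral kernel are
\begin{equation}\label{kernels}
\P_t^{\a,\b}(\t,\v)=\sum_{n=0}^\infty e^{-t(n+\rho)}\P_n(\t)\P_n(\v),\qquad
\K_\s^{\a,\b}=\frac1{\Gamma(\s)}\int_0^\infty\P_t^{\a,\b}\,t^{\s-1}\,dt.
\end{equation}
It is classical, and visible in \eqref{Bailey}, that $\P_t^{\a,\b}\ge0$. Since $\P_0$ is
constant, $\P_t^{\a,\b}$ has integral $e^{-t\rho}$ in each variable. So the Poisson
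operators are contractions of every $L^p(d\mu_{\a,\b})$, and $\K_\s^{\a,\b}$ defines
$(\J^{\a,\b})^{-\s/2}$ as a bounded operator on $L^1(d\mu_{\a,\b})$.

\subsection{The Jacobi--Poisson kernel and Bessel functions}

Put
$$A=\sin\tfrac\t2\sin\tfrac\v2,\qquad B=\cos\tfrac\t2\cos\tfrac\v2,\qquad
c=\cosh\tfrac t2,\qquad\gamma=\a+\b+2.$$
Bailey's generating function (\cite{Bailey}; see also \cite[Section~1]{NS}) reads
\begin{equation}\label{Bailey}
\begin{aligned}
\P_t^{\a,\b}(\t,\v)&=\frac{2\,\Gamma(\gamma)\sinh\frac t2}{\Gamma(\a+1)\Gamma(\b+1)(2c)^\gamma}\,
F_4\Big(\frac\gamma2,\frac{\gamma+1}2;\a+1,\b+1;\frac{A^2}{c^2},\frac{B^2}{c^2}\Big)\\
&=2\sinh\tfrac t2\sum_{i,k\ge0}\frac{\Gamma(\gamma+2i+2k)}{(2c)^{\gamma+2i+2k}}\,
\frac{A^{2i}}{i!\,\Gamma(i+\a+1)}\,\frac{B^{2k}}{k!\,\Gamma(k+\b+1)}.
\end{aligned}
\end{equation}
The second line is the series defining Appell's function $F_4$, rewritten with
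$(\frac\gamma2)_n(\frac{\gamma+1}2)_n=4^{-n}(\gamma)_{2n}$. Insert
$\Gamma(z)c^{-z}=\int_0^\infty e^{-cs}s^{z-1}\,ds$ with $z=\gamma+2i+2k$. All terms are
positive, so we may sum under the integral, where the double series factors. In terms of
the modified Bessel function $I_\nu(x)=\sum_{k\ge0}\frac{(x/2)^{2k+\nu}}{k!\,\Gamma(k+\nu+1)}$
we obtain
\begin{equation}\label{Laplace}
A^\a B^\b\,\P_t^{\a,\b}(\t,\v)=\tfrac12\sinh\tfrac t2
\int_0^\infty s\,e^{-cs}\,I_\a(sA)\,I_\b(sB)\,ds.
\end{equation}
We claim no novelty for this identity, which is also the Laplace transform of Bateman's
expansion \cite[\S11.6]{Watson}. Its use is that the right side is almost decreasing in
$\a$ and $\b$. For nonnegative orders the next lemma is a known monotonicity property
\cite{Cochran}, \cite[\S10.37]{DLMF}.

\begin{lem}\label{Lem:Bessel}
If $\nu\ge\kappa\ge-1/2$ and $x>0$, then $I_\nu(x)\le\frac\pi2I_\kappa(x)$.
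\end{lem}

\begin{proof}
Let $\nu>\kappa\ge0$. The function $W=x(I_\nu'I_\kappa-I_\nu I_\kappa')$ tends to $0$ at
the origin, and Bessel's equation gives $W'=(\nu^2-\kappa^2)I_\nu I_\kappa/x>0$. Thus
$I_\nu/I_\kappa$ increases. Its limit at infinity is $1$, since both functions are
asymptotic to $e^x/\sqrt{2\pi x}$. Hence $I_\nu\le I_\kappa$.

For $-1/2\le\nu\le0$, Schl\"afli's integral \cite[(10.32.4)]{DLMF} is
$$I_\nu(x)=\frac1\pi\int_0^\pi e^{x\cos u}\cos(\nu u)\,du
+\frac{\sin(\pi|\nu|)}\pi\int_0^\infty e^{-x\cosh u+|\nu|u}\,du.$$
The second term is nonnegative and increases with $|\nu|$. The first is at most $I_0(x)$.
It is also at least
$\frac1\pi\int_0^\pi e^{x\cos u}\cos\frac u2\,du\ge\frac2\pi I_0(x)$, by Chebyshev's
inequality for two decreasing functions. This settles the case $\kappa\le\nu\le0$.
Finally, if $\kappa<0<\nu$, then $I_\nu\le I_0\le\frac\pi2I_\kappa$.
\end{proof}

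\subsection{Proof of Theorem \ref{Thm:kernel}}

Let $H_t(\t,\v)=A^{\a+1/2}B^{\b+1/2}\P_t^{\a,\b}(\t,\v)$ and
$\delta=|\sin\frac{\t-\v}4|$, so that $A+B=1-2\delta^2$. In this proof $C$ is an absolute
constant. Since $I_{-1/2}(x)=\sqrt{2/(\pi x)}\cosh x$, Lemma~\ref{Lem:Bessel} gives
$I_\nu(x)\le\sqrt{\pi/(2x)}\,e^x$ for all $\nu\ge-1/2$. By \eqref{Laplace},
$$0\le H_t(\t,\v)\le\frac\pi4\,\frac{\sinh\frac t2}{\cosh\frac t2-1+2\delta^2}
\le\frac{Ct}{t^2+\delta^2},\qquad0<t\le1.$$
In particular $H_1\le C$. The Cauchy--Schwarz inequality in the series \eqref{kernels}
then gives
$$0\le H_t(\t,\v)\le e^{-(t-1)\rho}\,H_1(\t,\t)^{1/2}H_1(\v,\v)^{1/2}\le Ce^{-(t-1)\rho},
\qquad t\ge1.$$
Therefore
$$\int_0^\infty H_t(\t,\v)\,t^{\s-1}\,dt
\le C\int_0^\infty\frac{t^\s\,dt}{t^2+\delta^2}+C\int_1^\infty e^{-(t-1)\rho}\,dt
=C_\s\,\delta^{\s-1}+\frac C\rho,$$
which is the assertion. \qed

\subsection{Proof of Theorem \ref{Thm:vector}}

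We begin with the scalar inequality. From now on constants may depend on $\a$ and $\b$.

\begin{lem}\label{Lem:scalar}
If \eqref{range} holds, then $\|(\J^{\a,\b})^{-\s/2}f\|_q\le C\|f\|_p$.
\end{lem}

\begin{proof}
We have $|\P_n|\le C(n+1)^{(N-1)/2}$ by \cite[(4.3.3) and (7.32.2)]{Szego}. Summing
\eqref{kernels} in absolute value, we get $\P_t^{\a,\b}(\t,\v)\le Ct^{-N}$ for all $t>0$.
As this kernel is nonnegative and has integral at most $1$, H\"older's inequality shows
that the corresponding operator satisfies
$$\|\P_t^{\a,\b}f\|_p\le\|f\|_p,\qquad\|\P_t^{\a,\b}f\|_\infty\le Ct^{-N/p}\|f\|_p.$$

Assume first that $\frac1p-\frac1q=\frac\s N$, and let $\|f\|_p=1$. Cutting the integral
in \eqref{kernels} at $t=\tau$, we write $(\J^{\a,\b})^{-\s/2}f=g+h$, where
$$\|g\|_p\le C\tau^\s,\qquad\|h\|_\infty\le C_0\tau^{\s-N/p}=C_0\tau^{-N/q}.$$
Given $\lambda>0$, choose $\tau$ so that $C_0\tau^{-N/q}=\lambda$. Since $\s pq/N=q-p$,
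$$\mu_{\a,\b}\{|g+h|>2\lambda\}\le\mu_{\a,\b}\{|g|>\lambda\}
\le C\lambda^{-p}\tau^{\s p}\le C\lambda^{-q}.$$
So the operator is of weak type $(p,q)$ at every point of the open segment
$\frac1p-\frac1q=\frac\s N$, $1<p<q<\infty$. By the Marcinkiewicz interpolation theorem
\cite[Appendix~B]{Stein}, it is of strong type there. For any other pair in \eqref{range},
the segment contains a pair $(p_0,q_0)$ with $p_0\le p$ and $q\le q_0$, because $\s/N<1$.
As $\mu_{\a,\b}$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{Thm:vector}]
By \eqref{Laplace} and Lemma~\ref{Lem:Bessel},
\begin{equation}\label{comparison}
u_j(\t)u_j(\v)\,\P_t^{\a_j,\b_j}(\t,\v)\le\frac{\pi^2}4\,\P_t^{\a,\b}(\t,\v).
\end{equation}
Integrating in $t$ and using $d\mu_{\a_j,\b_j}=u_j^2\,d\mu_{\a,\b}$, we find that
$$|u_j(\J^{\a_j,\b_j})^{-\s/2}(u_j^{-1}f_j)|\le\frac{\pi^2}4\,(\J^{\a,\b})^{-\s/2}|f_j|.$$
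By Minkowski's integral inequality, the $\ell^2$ norm in $j$ of the right side is at most
$\frac{\pi^2}4(\J^{\a,\b})^{-\s/2}f$, where $f=(\sum_j|f_j|^2)^{1/2}$. Now apply
Lemma~\ref{Lem:scalar}. For the last assertion, the points $(1/p,1/q)$ in question fill a
closed quadrilateral whose vertices satisfy \eqref{range}. The Riesz--Thorin theorem gives
one constant in Lemma~\ref{Lem:scalar} for all of them.
\end{proof}

\section{Fractional integrals on the symmetric spaces}\label{Sec:M}

Let $\tilde\Delta_M$ be the Laplace--Beltrami operator of $M$. We take
$$(\a,\b)=(\tfrac{d-2}2,\tfrac{d-2}2)\ \text{ for }\S^d\text{ and }P_d(\Real),\qquad
(\a,\b)=(m,d-1)\ \text{ otherwise},$$
and set $-\Delta_M=-\tilde\Delta_M+\rho^2$. Then $N=d$ and $N=\max\{2m+2,2d\}$,
respectively, so the hypotheses on $p$ and $q$ in Theorems \ref{Thm:sphere} and
\ref{Thm:proj} are exactly \eqref{range}. The heat semigroup of $M$ preserves positivity
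and contracts $L^1(M)$. Hence
\begin{equation}\label{heat}
(-\Delta_M)^{-\s/2}=\frac1{\Gamma(\s/2)}\int_0^\infty
e^{-t\rho^2}e^{t\tilde\Delta_M}\,t^{\s/2-1}\,dt
\end{equation}
preserves positivity and is bounded on $L^1(M)$.

In each case polar coordinates lead to a product $X=(0,\pi)\times\S$ with the measure
$d\mu_{\a,\b}(\t)\,dx'$, where $\S$ is a sphere and $dx'$ is its normalized surface
measure. We call a function on $X$ \emph{radial} if it depends on $\t$ alone, and we put
$$\av{F}(\t)=\int_\S F(\t,x')\,dx',\qquad F^\sharp=\av{|F|^2}^{1/2}.$$

\begin{lem}\label{Lem:radial}
Let $T$ be a bounded self-adjoint operator on $L^2(X)$ such that
\begin{enumerate}
\item[(i)] $TF\ge0$ whenever $F\ge0$;
\item[(ii)] $T\P_n=(n+\rho)^{-\s}\P_n$ for the radial functions $\P_n$, $n\ge0$.
\end{enumerate}
Then $T$ extends boundedly to $L^1(X)$, and
$$(TF)^\sharp\le(\J^{\a,\b})^{-\s/2}F^\sharp\qquad
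\text{whenever }F^\sharp\in L^1(d\mu_{\a,\b}).$$
Consequently, $\|(TF)^\sharp\|_q\le C\|F^\sharp\|_p$ under \eqref{range}.
\end{lem}

\begin{proof}
The extension exists because
$\int|TF|\le\int T|F|=\int|F|\,T1=\rho^{-\s}\int|F|$. By (ii), $T$ maps radial functions
to radial functions and acts on them as $(\J^{\a,\b})^{-\s/2}$. Being self-adjoint, it
commutes with the orthogonal projection $F\mapsto\av{F}$ onto them. These facts and (i)
pass to $L^1(X)$ by density.

Put $g=F^\sharp$ and $h=|F|^2/g$, with $h=0$ where $g=0$. Then $\av{h}=g$, and
$2|F|\le\lambda g+\lambda^{-1}h$ almost everywhere for each $\lambda>0$. In particular $h$
and $F$ are integrable. Applying $T$ and taking the infimum over rational $\lambda$, we
obtain the Cauchy--Schwarz inequality $|TF|^2\le Tg\cdot Th$. Since $Tg$ is radial,
$$\av{|TF|^2}\le Tg\cdot\av{Th}=Tg\cdot T\av{h}=(Tg)^2.$$
The norm inequality now follows from Lemma~\ref{Lem:scalar}.
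\end{proof}

\subsection{The sphere $\S^d$}

The coordinates $(\cos\t,x'\sin\t)$, $x'\in\S^{d-1}$, identify $\S^d$ with
$X=(0,\pi)\times\S^{d-1}$, up to a null set and a constant factor in the measure. By
definition, $\|f\|_{L^p(L^2(\S^d))}$ is a constant multiple of $\|f^\sharp\|_p$.

\begin{proof}[Proof of Theorem \ref{Thm:sphere} for $M=\S^d$]
Apply Lemma~\ref{Lem:radial} to $T=(-\Delta_{\S^d})^{-\s/2}$. Condition (i) follows from
\eqref{heat}. Condition (ii) holds because $-\Delta_{\S^d}$ acts on radial functions as
$-\partial_\t^2-(d-1)\cot\t\,\partial_\t+\rho^2=\J^{\a,\b}$, and $\P_n$, a polynomial in
the first coordinate, is smooth on $\S^d$.
\end{proof}

\subsection{The space $P_d(\Real)$}

As in \cite{CRS}, functions on $P_d(\Real)$ are the even functions on $\S^d$, and both the
mixed norm and the fractional integral are inherited from the sphere. This case of
Theorem~\ref{Thm:sphere} is thus contained in the previous one.

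\subsection{The spaces $\CP$, $\HP$ and $\Ca$}

Here the mixed norm is defined through the closed unit ball $\B$ of $\Real^{d+1}$, with
the measure $|x|^{-1}(1-|x|)^m\,dx$. Write $x=rx'$, with $r=\cos^2\frac\t2$ and
$x'\in\S^d$. Since $r^{d-1}(1-r)^m\,dr$ becomes $d\mu_{m,d-1}(\t)$, this identifies $\B$
with $X=(0,\pi)\times\S^d$.

We recall the framework of \cite[Section~4]{Sherman} on which the definition in \cite{CRS}
rests. The metric is normalized so that $-\Delta_M$ has the eigenvalues $(n+\rho)^2$,
$n\ge0$; let $\mathcal H_n(M)$ be the eigenspaces. The algebra $\F$ of polynomials in $x$
and $|x|$ is the direct sum of mutually orthogonal finite-dimensional subspaces
$\mathcal H_n(\B)$ of $L^2(\B)$, on which
$$\Lambda=r(r-1)\partial_r^2+\big((m+d+1)r-d\big)\partial_r
-\frac1r\tilde\Delta_{\S^d}+\rho^2$$
acts as multiplication by $(n+\rho)^2$. Sherman constructs a bounded linear map
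$E:L^1(M)\to L^1(\B)$ with $E(\mathcal H_n(M))=\mathcal H_n(\B)$. For $f\in L^1(M)$, the
quantity $\|f\|_{L^p(L^2(M))}$ is by definition a constant multiple of
$\|(Ef)^\sharp\|_p$.

\begin{proof}[Proof of Theorem \ref{Thm:proj}]
By the Stone--Weierstrass theorem, $\F$ is dense in $C(\B)$. So $T=\Lambda^{-\s/2}$ is a
bounded self-adjoint operator on $L^2(\B)$. We check that Lemma~\ref{Lem:radial} applies
to it. Condition (ii) holds because $\P_n$ is a polynomial in $r$, and $\Lambda$ acts on
radial functions as $\J^{m,d-1}$.

Condition (i) comes from a minimum principle: if a real $G\in\F$ attains its minimum over
$\B$ at $x_0$, then
\begin{equation}\label{minimum}
\Lambda G(x_0)\le\rho^2G(x_0).
\end{equation}
Indeed, if $0<|x_0|<1$, then $\partial_rG=0$, $\partial_r^2G\ge0$ and
$\tilde\Delta_{\S^d}G\ge0$ at $x_0$. If $|x_0|=1$, then
$(\Lambda-\rho^2)G=(m+1)\partial_rG-\tilde\Delta_{\S^d}G\le0$ at $x_0$. If $x_0=0$, the
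mean of $G$ over $\{|x|=r\}$ is a polynomial $Q(r)$ with $Q'(0)\ge0$. Averaging the
continuous function $\Lambda G\in\F$ over these spheres and letting $r\to0$, we get
$(\Lambda-\rho^2)G(0)=-d\,Q'(0)\le0$.

Now let $0\le F\in\F$, $s>0$ and $G=(\Lambda+s)^{-1}F\in\F$. At a minimum point of $G$,
\eqref{minimum} gives $0\le F(x_0)\le(\rho^2+s)G(x_0)$. Thus $G\ge0$, and therefore
$$TF=\frac{\sin(\pi\s/2)}\pi\int_0^\infty(\Lambda+s)^{-1}F\,s^{-\s/2}\,ds\ge0.$$
Every nonnegative function in $L^2(\B)$ is a limit of such functions $F$, so (i) holds.

Finally, $E(-\Delta_M)^{-\s/2}=TE$ on each $\mathcal H_n(M)$, and hence on $L^1(M)$ by
density. Lemma~\ref{Lem:radial}, applied to $F=Ef$, gives \eqref{main}.
\end{proof}

\begin{rem}
The angular exponent $2$ can be replaced by any $s\in(1,\infty)$ in Theorems
\ref{Thm:sphere} and \ref{Thm:proj}. In the proof of Lemma~\ref{Lem:radial}, take
$g=\av{|F|^s}^{1/s}$ and $h=|F|^s/g^{s-1}$. Young's inequality gives
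$|TF|^s\le(Tg)^{s-1}\,Th$, and the rest is unchanged.
\end{rem}

\end{document}
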